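\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bs}{\backslash}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
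\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Norm relations for products of distributions]
{A short proof of the norm relations for products of distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Our aim is a short proof of two theorems of Kondo and Yasuda.
The first says that a product of $d$ distributions, taken in any
presheaf of rings with transfers, satisfies the norm relations of an
Euler system for $\GL_d$. The second is the corresponding statement for
Siegel units in the integral motivic cohomology of Drinfeld modular schemes.

We write each term of the relation as the integral of one fixed class
against a counting function on a finite set. What remains is the
$q$-binomial theorem. In the Drinfeld case we need no regularity theorem
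for quotients of the moduli schemes, and we remove a factor
$q_\infty^d-1$ from the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Cyclotomic units, and Kato's products of two Siegel units \cite{Kato},
satisfy norm relations: the norm of an element from a higher level is an
Euler factor applied to the element of lower level. Kondo and Yasuda
\cite{KY} showed that such relations follow from the distribution property
alone, for any number $d$ of factors and with integral coefficients.
We reprove their abstract theorem \cite[Section 3.3]{KY} as
Theorem~\ref{thm:abstract}, and their arithmetic theorem
\cite[Section 5.4]{KY} as Theorem~\ref{thm:Drinfeld}.

\subsection{The theorem on Drinfeld modular schemes}\label{sec:intro Drinfeld}
We begin with the arithmetic statement. The definitions are completed in
Section~\ref{sec:Drinfeld}.

\subsubsection{}
Let $K$ be a global function field with constant field $\F_q$, let
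$\infty$ be a place with residue field of order $q_\infty$, and let
$A\subset K$ be the ring of functions regular away from $\infty$.
Fix $d\ge1$ and an open subscheme $U\subset\Spec A$. Call a finite
$A$-module $Q$ \emph{fine} if its support has at least two points or is
not contained in $U$. For such $Q$ there is a moduli scheme $\cM_Q$ over
$U$ of Drinfeld modules of rank $d$ with level $Q$ structure.

\subsubsection{}
For $1\le i\le d$, take a finite cyclic $A$-module $N_i$ with generator
$b_i$, and a fine quotient $N_i'=N_i/N_i''$. Put $N=\bigoplus N_i$ and
$N'=\bigoplus N_i'$. Each $b_i$ gives a Siegel unit $g(b_i)$ on $\cM_N$.
Put
\[
\kappa_N=g(b_1)\cup\dots\cup g(b_d)\in H^d_{\cM}(\cM_N,\Z(d)),
\]
and define $\kappa_{N'}$ in the same way from the images $b_i'\in N_i'$ of
the $b_i$. The surjection $N\to N'$ gives a finite morphism
$m\colon\cM_N\to\cM_{N'}$. We write $q_\wp=\#(A/\wp)$, and $T_D$ for the
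Hecke operator attached to a module $D$.

\begin{thm}\label{thm:intro}
\textup{(1)} If $\Supp N_i''\subset\Supp N_j'$ for all $i,j$, then
$m_*\kappa_N=\kappa_{N'}$.

\textup{(2)} If $\Supp N_i''\subset\{\wp\}\subset\Supp N_i$ for all $i$, and
$e=\#\{i:\wp\notin\Supp N_i'\}$, then
\[
m_*\kappa_N=\sum_{r=0}^e(-1)^rq_\wp^{r(r-1)/2}\,T_{(A/\wp)^r}\,\kappa_{N'}.
\]
\end{thm}

In \cite{KY} these relations are proved for the multiples
$(q_\infty^d-1)\kappa_N$ and $(q_\infty^d-1)\kappa_{N'}$.

\subsection{The method}
Choose a large level $P\to N'$, and let $V$ be the finite set of lifts of
$(b_1',\dots,b_d')$ to $P^d$. The $d$ distributions together give one class
living on $V$. Multiplying this class by an invariant function
$\nu\colon V\to\Z$ and taking the norm gives a class $\int\nu$ of level
$N'$, which is additive in $\nu$. Each of $m_*\kappa_N$ and
$T_D\kappa_{N'}$ equals $\int\nu$ for a function $\nu$ that counts
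surjections of modules. So it is enough to compare integers at each point
of $V$.

\subsection{Earlier work}
When the product is taken in a sheaf, the norm relation is known to reduce
to an identity of Schwartz--Bruhat functions; see Colmez \cite{Colmez} for
$d=2$, and Grigorov \cite{Grigorov}, \cite{KYL} and \cite[Section 5.3]{KY}
for general $d$. Proposition~\ref{prop:count} is a form of that identity,
which goes back to Tamagawa's computation of the Euler factor of $\GL_d$
(see \cite[Theorem 3.21]{Shimura}). Integral motivic cohomology does not
satisfy Galois descent, so those arguments do not apply to it. Our point
is that the same identity is nevertheless sufficient.

The only proof we know of the general case is that of \cite{KY}. It rests
on the theory of $Y$-sites, proves (1) and (2) separately, reduces (2) to a
local situation, and there treats $e$ of the factors and the other $d-e$
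by different constructions. We take from it the use of finite sets with a
group action, and the idea of combining the formula $f_*f^*=\deg f$ with the
$q$-binomial theorem. The simplification comes from putting all $d$ factors
on the single set $V$, after which no reduction or case distinction is needed.

The principle behind $\int$ is Yoshida's \cite{Yoshida}: a cohomological
Mackey functor sees only permutation modules. There are related recent
constructions. Shah \cite{Shah} extends integral Eisenstein classes to
Schwartz functions in the absence of Galois descent. Xu \cite{Xu} regards
Siegel units as a morphism out of the motive of a torsion subgroup, and uses
its tensor powers to prove integral Manin relations.

\subsection{Organization}
Section~\ref{sec:count} proves the identity of counting functions.
Section~\ref{sec:abstract} deduces the abstract theorem from it, and
Section~\ref{sec:Drinfeld} the arithmetic one. These two sections are
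independent of each other. We use the definitions of \cite{KY}, but none of
the steps of its proof.

\section{An identity of counting functions}\label{sec:count}

In this section we fix the form of the norm relation and prove its
combinatorial counterpart.

\subsection{Notation}\label{sec:notation}

\subsubsection{}
Let $X$ be a regular noetherian scheme, purely of dimension one, in which
every closed point $\wp$ has a residue field of finite order $q_\wp$. Put
$\cO=\prod_\wp\widehat{\cO}_{X,\wp}$. A \emph{module} will mean an
$\cO_X$-module of finite length, identified with the finite $\cO$-module of
its global sections.

\subsubsection{}
For $1\le i\le d$, let $N_i$ be a cyclic module with generator $b_i$, let
$N_i'=N_i/N_i''$ be a quotient, and let $b_i'\in N_i'$ be the image of $b_i$.
Put $N=\bigoplus N_i$ and $N'=\bigoplus N_i'$. Suppose that $\Sigma$ is a set
of closed points with
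\begin{equation}\label{eq:support}
\Supp N_i''\subset\Sigma\subset\Supp N_i\qquad(1\le i\le d).
\end{equation}
For $\wp\in\Sigma$, put
$e_\wp=\#\{i:\wp\notin\Supp N_i'\}=d-\dim N'/\wp N'$. Let $\cD$ be the set
of modules $D=\bigoplus_{\wp\in\Sigma}(\cO/\wp)^{r_\wp}$ with
$0\le r_\wp\le e_\wp$, and put
\[
\mu(D)=\prod_{\wp\in\Sigma}(-1)^{r_\wp}q_\wp^{r_\wp(r_\wp-1)/2}.
\]
In both settings we shall prove the single relation
\begin{equation}\label{eq:norm}
m_*\kappa_N=\sum_{D\in\cD}\mu(D)\,T_D\,\kappa_{N'}.
\end{equation}
It contains the two relations displayed in Theorem~\ref{thm:intro}, which
are also the two assertions of the abstract theorem of \cite{KY}. For (1),
take $\Sigma=\bigcup_i\Supp N_i''$; then $\cD=\{0\}$, and $T_0$ is the
identity. For (2), take $\Sigma=\{\wp\}$.

\subsection{Marked covers}\label{sec:marked}
Fix an open ideal $I\subset\cO$ with $IN=0$, a module $P$ with
$P/IP\cong(\cO/I)^d$, and a surjection $\rho\colon P\to N'$. Put
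\[
V_i=\rho^{-1}(b_i'),\qquad V=V_1\times\dots\times V_d.
\]
For a surjection $p\colon Q\to N'$, let $S_Q$ be the set of surjections
$\varphi\colon P\to Q$ with $p\varphi=\rho$.

\begin{defn}
A \emph{marked cover} $\bQ=(Q,p,c,H)$ consists of a module $Q$ generated by
$d$ elements and killed by $I$, a surjection $p\colon Q\to N'$, elements
$c_i\in p^{-1}(b_i')$ for $1\le i\le d$, and a subgroup $H\subset\Aut(Q)$
fixing $p$ and every $c_i$. Its \emph{counting function} on $V$ is
\[
\nu_{\bQ}(x)=\#\{\varphi\in H\bs S_Q:\varphi(x_i)=c_i\text{ for all }i\}.
\]
\end{defn}

Note that $\varphi^{-1}(c_i)\subset V_i$ for $\varphi\in S_Q$. We need the
following marked covers, in which $\pr$ is the natural projection:
\[
\bN=(N,\pr,(b_i),\{1\}),\qquad
\bN_D=(N'\oplus D,\pr,((b_i',0)),\Aut(D))\quad(D\in\cD).
\]
Here $N'\oplus D$ is generated by $d$ elements because $r_\wp\le e_\wp$.
It is killed by $I$ because $I\subset\wp$ for $\wp\in\Sigma$.

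\begin{prop}\label{prop:count}
We have $\nu_{\bN}=\sum_{D\in\cD}\mu(D)\,\nu_{\bN_D}$.
\end{prop}

\begin{proof}
Fix $x\in V$. For $\wp\in\Sigma$, let $n_\wp$ be the codimension of the span
of $x_1,\dots,x_d$ in the $d$-dimensional space $P/\wp P$. This span maps
onto $N'/\wp N'$, so $n_\wp\le e_\wp$. We show that both sides are $1$ at $x$
if all $n_\wp$ vanish, and are $0$ otherwise.

We count the $\varphi\in S_N$ with $\varphi(x_i)=b_i$ one primary component
at a time. At $\wp\notin\Sigma$ we have $N_\wp=N'_\wp$, and $\rho_\wp$ is the
unique solution. At $\wp\in\Sigma$ the $b_i$ form a basis of $N/\wp N$, so
there is no solution unless $n_\wp=0$. If $n_\wp=0$, the $x_i$ form a basis of
$(P/IP)_\wp$ over $(\cO/I)_\wp$. Then exactly one homomorphism sends each
$x_i$ to $b_i$, and it is surjective and lifts $\rho_\wp$. This settles the
left side.

An element of $S_{N'\oplus D}$ sending each $x_i$ to $(b_i',0)$ has the form
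$(\rho,\chi)$, where $\chi\colon P\to D$ kills the $x_i$. The image of any
such pair contains $N'\oplus0$, so the pair is surjective exactly when $\chi$
is. Up to $\Aut(D)$, a surjection $\chi$ is determined by its kernel. Thus
$\nu_{\bN_D}(x)$ is the product of the Gaussian binomial coefficients
$\qbinom{n_\wp}{r_\wp}_{q_\wp}$. By the $q$-binomial theorem
\cite[(5.5)]{KC}, the right side at $x$ is
\[
\prod_{\wp\in\Sigma}\ \sum_{r=0}^{n_\wp}(-1)^rq_\wp^{r(r-1)/2}
\qbinom{n_\wp}{r}_{q_\wp}
=\prod_{\wp\in\Sigma}\ \prod_{j=0}^{n_\wp-1}(1-q_\wp^j).
\]
This is $1$ if all $n_\wp$ vanish, and has a zero factor otherwise.
\end{proof}

\section{The norm relation for presheaves with transfers}\label{sec:abstract}

We recall the setting of \cite{KY}, state the abstract theorem, and prove
it in Sections~\ref{sec:torsor} and~\ref{sec:proof abstract}.

\subsection{The category $\cC^d$ and transfers}

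\subsubsection{}
The objects of $\cC^d$ are the modules generated by $d$ elements.
Submodules and quotients of objects are again objects. A morphism $M\to Q$
is a partially defined surjection, that is, a pair $(M_0,u)$ of a submodule
$M_0\subset M$ and a surjection $u\colon M_0\to Q$. Morphisms are composed
as partial maps. A morphism with $M_0=M$ is a \emph{fibration}, and a sieve
is a covering if it contains a fibration.

We also write $Q$ for the sheaf associated with $\Hom(-,Q)$, and $H\bs Q$ for
its quotient by a subgroup $H\subset\Aut(Q)$. Let $\cF$ be the full
subcategory of sheaves which are finite sums of such quotients. We call the
summands components.

A morphism $H'\bs M\to H\bs Q$ is \emph{finite} if there are fibrations
$M_1\to M$ and $M_1\to Q$ compatible with it. A morphism in $\cF$ is finite if
it is so on each component of its source. The degree of a finite morphism $f$
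is the function on the components of its target that counts sheets: it
equals $n$ where $f$ becomes a sum of $n$ isomorphisms after base change along
an epimorphism. In \cite{KY}, the category $\cF$ is written
$\widetilde{\mathcal{FC}}{}^d_m$ and the class of finite morphisms is written
$\widetilde{\mathcal{FT}}$.

\subsubsection{}
A \emph{presheaf with transfers} is an abelian presheaf on $\cF$ that takes
finite sums to products, with additive maps $f_*$ for finite $f$, such that
\begin{itemize}
\item[(T1)] $(ff')_*=f_*f'_*$;
\item[(T2)] transfers commute with pullbacks in cartesian squares;
\item[(T3)] $f_*f^*$ is multiplication by $\deg f$.
\end{itemize}
A \emph{presheaf of rings with transfers} is moreover a presheaf of rings,
not necessarily commutative, and satisfies
\begin{itemize}
\item[(T4)] $f_*(y\cdot f^*z)=f_*y\cdot z$ and $f_*(f^*z\cdot y)=z\cdot f_*y$.
\end{itemize}
We call a presheaf \emph{separated} if pullback along every epimorphism of
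sheaves is injective. Every subpresheaf of a sheaf on $\cF$ is separated.

\subsubsection{}
For a marked cover, the fibration $p$ induces a finite morphism
$m\colon H\bs Q\to N'$. For $D\in\cD$, the pair $(N',\id)$ induces a second
morphism $r\colon\Aut(D)\bs(N'\oplus D)\to N'$. The \emph{Hecke operator} is
$T_D=m_*r^*$.

\subsection{Products of distributions}

\subsubsection{}
Let $\SB$ be the presheaf on $\cC^d$ with $\SB(Q)=\Z[Q]$, in which pullback
along $(M_0,u)$ sends $[y]$ to $\sum_{u(x)=y}[x]$. Let $\SB^*$ be the
subpresheaf $Q\mapsto\Z[Q\setminus\{0\}]$. Suppose that we are given a
presheaf of rings with transfers $G$ and, for $1\le i\le d$,
\begin{itemize}
\item a separated presheaf with transfers $F_i$;
\item a homomorphism $\alpha_i\colon F_i\to G$ of presheaves with transfers;
\item a homomorphism $g_i$ of abelian presheaves on $\cC^d$, either from
$\SB$ to $F_i$ or, provided that $N_i'\ne0$, from $\SB^*$ to $F_i$.
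\end{itemize}
This covers Situations I and II of \cite{KY}, where our $F_i$ is a
subpresheaf of a sheaf and is called $F_i'$. We shall evaluate $g_i$ only on
lifts of $b_i'$. In the second case these are nonzero, so the two cases need
not be distinguished.

\subsubsection{}\label{sec:gc}
Suppose that $c\in Q$ is fixed by $H\subset\Aut(Q)$. The morphism
$(\cO c,\id)\colon Q\to\cO c$ is $H$-invariant, so it factors through
$H\bs Q$. Pulling back $g_i([c])\in F_i(\cO c)$, we get an element
\[
g_i(c)\in F_i(H\bs Q)
\]
whose pullback to $Q$ is $g_i([c])$. For a marked cover $\bQ$, put
\[
\kappa_{\bQ}=\alpha_1g_1(c_1)\cdots\alpha_dg_d(c_d)\in G(H\bs Q).
\]
The elements considered in \cite{KY} are $\kappa_N=\kappa_{\bN}$ and
$\kappa_{N'}=\kappa_{\bN_0}$. By construction $r^*\kappa_{N'}=\kappa_{\bN_D}$,
so that $T_D\kappa_{N'}=m_*\kappa_{\bN_D}$.

\begin{thm}\label{thm:abstract}
Under the hypothesis \eqref{eq:support}, the relation \eqref{eq:norm} holds
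in $G(N')$.
\end{thm}

\subsection{A torsor}\label{sec:torsor}
In Section~\ref{sec:marked}, take $P=(\cO/I)^d$ and any surjection
$\rho\colon P\to N'$. Let $\Gamma=\{\gamma\in\Aut(P):\rho\gamma=\rho\}$.
It acts on each $V_i$, and on $S_Q$ by $\varphi\mapsto\varphi\gamma^{-1}$.

\begin{lem}\label{lem:torsor}
Let $p\colon Q\to N'$ be a fibration with $IQ=0$. Then
$(\varphi,u)\mapsto(\varphi u,u)$ is an isomorphism of sheaves
$S_Q\times P\to Q\times_{N'}P$.
\end{lem}

\begin{proof}
Sheafification preserves sums and fiber products, so we may work with the
represented presheaves. A section of the target over $M$ is a submodule
$M_0\subset M$ with surjections $v\colon M_0\to Q$ and $u\colon M_0\to P$ such
that $pv=\rho u$. As $M_0$ is generated by $d$ elements, $M_0/IM_0$ has order
at most $\#P$. Hence $\Ker u=IM_0\subset\Ker v$. So $v=\varphi u$ for a unique
$\varphi$, and this $\varphi$ lies in $S_Q$.
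\end{proof}

\subsubsection{}
The fibration $\rho$ is an epimorphism of sheaves, and the case $Q=P$ of the
lemma shows that it is a $\Gamma$-torsor. For a finite $\Gamma$-set $S$, put
$[S]=\Gamma\bs(S\times P)$, and let $\iota_s\colon P\to[S]$ be the morphism
given by $s\in S$. Since $[\Gamma/\Gamma']=\Gamma'\bs P$, the sheaf $[S]$ lies
in $\cF$, and maps of $\Gamma$-sets give finite morphisms. The one-point set
gives $N'$.

The base change of $[S]$ along $\rho$ is $S\times P$, and base change along an
epimorphism of sheaves detects isomorphisms. This has two consequences.
First, $S\mapsto[S]$ preserves fiber products. Secondly, by the lemma,
$(\varphi,u)\mapsto\varphi u$ gives an isomorphism $[S_Q]\to Q$. For a marked
cover we may therefore identify
\begin{equation}\label{eq:ident}
[H\bs S_Q]=H\bs Q
\end{equation}
over $N'$, with $\iota_\varphi$ induced by $\varphi$. This isomorphism is
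finite of degree one, so it is compatible with transfers.

\subsubsection{}
We use the same letter for a map $f\colon W\to S$ of finite $\Gamma$-sets and
for the morphism $[W]\to[S]$. The base change of the latter along $\iota_s$ is
$f^{-1}(s)\times P\to P$. So $\deg f$ is the function $s\mapsto\#f^{-1}(s)$,
and in any presheaf with transfers we have
\begin{equation}\label{eq:sum}
\iota_s^*f_*z=\sum_{f(w)=s}\iota_w^*z.
\end{equation}
This follows from (T2), because the transfer along $P\amalg\dots\amalg P\to P$
is the sum, as one sees by applying (T3) and (T1) to the inclusions of the
summands.

Next let $f_i\colon W_i\to S$ be maps of finite $\Gamma$-sets, with fiber
product $f\colon W\to S$, and let $z_i\in G([W_i])$. Then
\begin{equation}\label{eq:Fubini}
f_{1*}z_1\cdots f_{d*}z_d=f_*(\pr_1^*z_1\cdots\pr_d^*z_d).
\end{equation}
By induction it is enough to treat two factors. There (T4) and (T2) give
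\[
f_{1*}z_1\cdot f_{2*}z_2=f_{1*}(z_1\cdot\pr_{1*}\pr_2^*z_2)
=f_{1*}\pr_{1*}(\pr_1^*z_1\cdot\pr_2^*z_2).
\]

\subsection{Proof of Theorem~\ref{thm:abstract}}\label{sec:proof abstract}
The sheaf $[V_i]$ is the sum of the $\Gamma_x\bs P$, where $x$ runs over
representatives of the orbits and $\Gamma_x$ is the stabilizer. The elements
$g_i(x)$ of Section~\ref{sec:gc} thus define $\xi_i\in F_i([V_i])$. We have
$\iota_x^*\xi_i=g_i([x])$ for the representatives, and hence for all
$x\in V_i$, because $\iota_{\gamma x}=\iota_x\gamma^{-1}$. Put
\[
\Theta=\pr_1^*\alpha_1\xi_1\cdots\pr_d^*\alpha_d\xi_d\in G([V]).
\]
A $\Gamma$-invariant function $\nu\colon V\to\Z$ is an integer on each
component of $[V]$. With $\pi\colon[V]\to N'$ the structure morphism, define
\[
\int\nu=\pi_*(\nu\,\Theta)\in G(N').
\]
This is additive in $\nu$. Hence the theorem follows from
Proposition~\ref{prop:count} and the next statement.

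\begin{prop}\label{prop:integral}
For every marked cover $\bQ$, we have $m_*\kappa_{\bQ}=\int\nu_{\bQ}$.
\end{prop}

\begin{proof}
Put $S=H\bs S_Q$, so that $[S]=H\bs Q$ by \eqref{eq:ident}. Consider the
$\Gamma$-set
\[
W_i=\{(\varphi,x)\in S\times V_i:\varphi(x)=c_i\}
\]
with its projections $f_i\colon W_i\to S$ and $h_i\colon W_i\to V_i$. For
$\varphi\in S_Q$, formula \eqref{eq:sum} and the naturality of $g_i$ give
\[
\iota_\varphi^*f_{i*}h_i^*\xi_i=\sum_{\varphi(x)=c_i}g_i([x])
=\varphi^*g_i([c_i])=\iota_\varphi^*g_i(c_i).
\]
Since $F_i$ is separated, $g_i(c_i)=f_{i*}h_i^*\xi_i$.

The fiber product of the $W_i$ over $S$ is
\[
W=\{(\varphi,x)\in S\times V:\varphi(x_i)=c_i\text{ for all }i\}.
\]
Let $f\colon W\to S$ and $h\colon W\to V$ be its projections. Applying the
$\alpha_i$ and then \eqref{eq:Fubini}, we get $\kappa_{\bQ}=f_*h^*\Theta$.
The degree of $h$ is $\nu_{\bQ}$. Since $mf=\pi h$, we conclude from (T1) and
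(T3) that
\[
m_*\kappa_{\bQ}=\pi_*h_*h^*\Theta=\pi_*(\nu_{\bQ}\Theta).\qedhere
\]
\end{proof}

\section{The norm relation on Drinfeld modular schemes}\label{sec:Drinfeld}

We return to the notation of Section~\ref{sec:intro Drinfeld} and take
$X=\Spec A$. The Galois group of a generic point will play the role of
$\Gamma$, and an explicit homotopy will replace \eqref{eq:Fubini}.

\subsection{The moduli schemes}
A level $Q$ structure on a Drinfeld module $E$ of rank $d$ over a scheme $Y$
is an $A$-linear map $\psi\colon Q\to E(Y)$ such that, for each nonzero
$a\in A$, the divisor $\sum_{x\in Q[a]}\psi(x)$ is a closed subscheme of
$E[a]$. Over a field containing $K$, this says that $\psi$ is injective.

We use the following standard facts, which underlie the definition of $m_*$.
If $Q$ is fine and generated by $d$ elements, then $\cM_Q$ is a regular affine
scheme, flat and of finite type over $U$. In particular it is smooth over
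$\F_q$. A surjection $p\colon Q\to Q'$ of such modules gives a morphism
$m\colon\cM_Q\to\cM_{Q'}$, sending $(E,\psi)$ to $E/\psi(\Ker p)$ with the
induced level structure. It is finite and flat, and it is \'etale over $K$.
See \cite[Section 5]{Drinfeld} and
\cite[Proposition 4.2.1 and Section 6.2]{KYR}; the auxiliary level imposed in
the last reference is removed by \'etale descent, locally on $U$.

\subsection{A theta function}
For nonzero $a\in A$, put $|a|=\#(A/a)$. By the Riemann--Roch theorem there are
nonzero $a_0,a_1\in A$ with $|a_1|=q_\infty|a_0|$. Fix them, and put
\begin{equation}\label{eq:n}
n=q_\infty^d-1=(|a_1|^d-1)-q_\infty^d(|a_0|^d-1).
\end{equation}
Let $E$ be a Drinfeld module of rank $d$ over a reduced scheme. In a local
coordinate $y\colon E\cong\Ga$, an element $a\ne0$ acts by a polynomial of
degree $|a|^d$ whose leading coefficient $\Delta_a$ is a unit. Define
\[
\Delta=\Delta_{a_1}\Delta_{a_0}^{-q_\infty^d},\qquad\theta_E=\Delta\,y^n.
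\]
Here $\Delta$ is the Drinfeld discriminant. Its behavior under isogenies is
known (see Gekeler \cite{Gekeler}); we include the short computation.

\begin{lem}\label{lem:theta}
The function $\theta_E$ does not depend on the coordinate. For an isogeny
$h\colon E'\to E$, the norm of $\theta_{E'}$ along $h$ is $\theta_E$.
\end{lem}

\begin{proof}
In local coordinates, $h$ is $y=\lambda x^s+(\text{lower terms})$, where
$\lambda$ is a unit and $s$ is a power of the characteristic. The norm of $x$
is $(-1)^{s+1}y/\lambda=y/\lambda$. Comparing leading coefficients in $ha=ah$
gives $(\Delta_a')^s=\Delta_a\lambda^{|a|^d-1}$, where primes refer to $E'$.
By \eqref{eq:n}, $(\Delta')^s=\Delta\lambda^n$. So the norm of $\Delta'x^n$ is
$\Delta y^n$. The case $s=1$ is the independence of the coordinate.
\end{proof}

Thus $\theta_E$ is a unit off the zero section, and it commutes with base change.

\subsection{The classes and the Hecke operators}

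\subsubsection{}
Let $(E,\psi)$ be the universal object over $\cM_Q$. For $c\in Q$, put
$g(c)=\theta_E(\psi(c))$. This is a unit if $Ac$ is fine. Indeed, at a point
of characteristic $\mathfrak p\in U$, choose $\mathfrak q\ne\mathfrak p$ in
$\Supp Ac$ and $a\in\mathfrak q\setminus\mathfrak p$. There $E[a]$ is \'etale,
so $\psi$ is injective on $Q[a]$, which contains a nonzero multiple of $c$.
The classes $\kappa_N$ and $\kappa_{N'}$ are now defined.

In \cite{KY}, a pre-theta function is a unit off the zero section which has
order $n$ along that section and is fixed by the norms along all nonzero
$a\in A$. The class studied there is $n$ times the product of the values of
any pre-theta functions at the $\psi(b_i)$. By Lemma~\ref{lem:theta},
$\theta_E$ is a pre-theta function, so that class is $n\kappa_N$.

\subsubsection{}
We use the following properties of motivic cohomology of smooth
$\F_q$-schemes \cite[Lectures 1, 3, 4 and 14]{MVW}. It is contravariant for
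finite correspondences and is $\A^1$-invariant. The cup product, and the
identification of $H^1_\cM(-,\Z(1))$ with the units, commute with pullback by
morphisms. The map $m_*$ is the action of the transposed graph of $m$.

For $D\in\cD$, put $Y_D=\Aut(D)\bs\cM_{N'\oplus D}$. It has two morphisms to
$\cM_{N'}$: the morphism $m$, and the morphism $r$ that restricts the level
structure to $N'$. The Hecke operator $T_D$ is the action of the finite
correspondence $(m,r)_*[Y_D]$. If $Y_D$ is regular, this equals $m_*r^*$,
which is the definition in \cite{KY}. We shall not need regularity of $Y_D$.

\begin{thm}\label{thm:Drinfeld}
Suppose that every $N_i'$ is fine and that \eqref{eq:support} holds. Then the
relation \eqref{eq:norm} holds in $H^d_\cM(\cM_{N'},\Z(d))$.
\end{thm}

\subsection{A lemma on symbols}\label{sec:symbols}
Let $B=\Spec R$ be smooth and connected over $\F_q$, with function field $L$.
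Let $\Omega$ be a separable closure of $L$, let $\Gamma=\Gal(\Omega/L)$, and let
$\bar R$ be the integral closure of $R$ in $\Omega$.

A finite correspondence $z\in\Cor(B,\Gm^d)$ is determined by its generic fiber.
A $\Gamma$-orbit in $(\bar R^\times)^d$ gives a closed point of
$\mathbb{G}^d_{m,L}$ whose closure in $B\times\Gm^d$ is finite over $B$. In this
way we regard $\Gamma$-invariant sums of points $[u_1,\dots,u_d]$ with
$u_i\in\bar R^\times$ as finite correspondences. With $t_1,\dots,t_d$ the
coordinates of $\Gm^d$, put
\[
\langle z\rangle=z^*(t_1\cup\dots\cup t_d)\in H^d_\cM(B,\Z(d)).
\]
This vanishes if $z$ is supported on $t_i=1$ for some $i$, since the cup
product restricts to zero there.

\begin{lem}\label{lem:symbols}
Let $S,V_1,\dots,V_d$ be finite continuous $\Gamma$-sets, with equivariant maps
$\theta\colon V_i\to\bar R^\times$. Let $W_{i,s}\subset V_i$, for $s\in S$, be
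nonempty subsets with $\gamma W_{i,s}=W_{i,\gamma s}$. Put
$u_{i,s}=\prod_{x\in W_{i,s}}\theta(x)$. Then
\[
\Bigl\langle\sum_{s\in S}[u_{1,s},\dots,u_{d,s}]\Bigr\rangle
=\Bigl\langle\sum_{s\in S}\ \sum_{x\in\prod_iW_{i,s}}
[\theta(x_1),\dots,\theta(x_d)]\Bigr\rangle.
\]
\end{lem}

\begin{proof}
We apply the usual homotopy for weight one (cf.\ \cite[Lectures 4 and 5]{MVW})
in all coordinates at once. We may assume that $S$ is the orbit of a point $s$.
Then $R_1=\bar R^{\Gamma_s}$ is finite and generically \'etale over $R$. The
polynomials
\[
\chi_i(t)=\prod_{x\in W_{i,s}}(t-\theta(x)),\qquad
\chi_i'(t)=(t-u_{i,s})(t-1)^{\#W_{i,s}-1}
\]
lie in $R_1[t]$. They are monic of the same degree, and they have the same
constant term, which is a unit. So the equations
\[
(1-\lambda)\chi_i(t_i)+\lambda\chi_i'(t_i)=0\qquad(1\le i\le d)
\]
define a closed subscheme of $\Spec R_1[\lambda]\times\Gm^d$ which is finite
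and flat over $R_1[\lambda]$. Its cycle pushes forward to an element of
$\Cor(B\times\A^1,\Gm^d)$.

The restrictions of this element to $\lambda=0$ and $\lambda=1$ can be computed
over a dense open subset of $B$ on which $R_1$ is \'etale. There, by flatness,
they are given by the cycles of the fibers. At $\lambda=0$ we get the cycle on
the right side of the lemma. At $\lambda=1$ we get the cycle on the left side,
plus points with some coordinate equal to $1$. Now use $\A^1$-invariance.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Drinfeld}}

\subsubsection{}
It is enough to prove the relation on each connected component $B$ of
$\cM_{N'}$, for which we use the notation of Section~\ref{sec:symbols}. Let
$(E,\psi')$ be the universal object over $B$. Since $K\subset\Omega$, the
$A$-module $E(\Omega)$ is divisible, with $a$-torsion $E[a]\cong(A/a)^d$ for
$a\ne0$. Fix $a\ne0$ with $aN=0$, and put
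\[
I=(a),\qquad P=\{x\in E(\Omega):ax\in\psi'(N')\},\qquad
\rho(x)=\psi'^{-1}(ax).
\]
Then $\rho\colon P\to N'$ is surjective and $\Gamma$-invariant. As $P$ is a
finite module over a Dedekind domain, $P/aP\cong P[a]\cong(A/a)^d$. So
Section~\ref{sec:marked} applies.

The set $V_i$ consists of the $\Omega$-points of $a^{-1}(\psi'(b_i'))\subset E$.
This scheme is finite over $B$ and misses the zero section, so $\theta_E$ maps
$V_i$ to $\bar R^\times$. For a $\Gamma$-invariant function $\nu\colon V\to\Z$,
define
\[
\int\nu=\Bigl\langle\sum_{x\in V}\nu(x)\,
[\theta_E(x_1),\dots,\theta_E(x_d)]\Bigr\rangle.
\]

\begin{lem}\label{lem:fiber}
Let $\bQ$ be a marked cover. For $\varphi\in S_Q$, let $E_\varphi=E/\Ker\varphi$,
with the level structure
$\psi_\varphi\colon Q\cong P/\Ker\varphi\subset E_\varphi(\Omega)$. Then
$\varphi\mapsto(E_\varphi,\psi_\varphi)$ is a bijection from $S_Q$ to the fiber
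of $m\colon\cM_Q\to\cM_{N'}$ over $\Spec\Omega\to B$.
\end{lem}

\begin{proof}
A point of the fiber is a pair $(E_1,\psi)$ over $\Omega$ that admits an isogeny
$f\colon E_1\to E$ with kernel $\psi(\Ker p)$ and with $f\psi=\psi'p$. This $f$
is unique, since an automorphism of $(E,\psi')$ is a scalar fixing a nonzero
point. As $a$ kills $\Ker f$, there is a unique isogeny $h\colon E\to E_1$ with
$hf=a$, and then $fh=a$. From $\psi(Q)=f^{-1}(\psi'(N'))$ we get
$h^{-1}(\psi(Q))=P$. So $\varphi=\psi^{-1}h|_P$ lies in $S_Q$, and $h$ identifies
$(E_\varphi,\psi_\varphi)$ with $(E_1,\psi)$.

Conversely, for $\varphi\in S_Q$ we have $\Ker\varphi\subset\Ker\rho=E[a]$. Hence
$a$ factors through an isogeny $f\colon E_\varphi\to E$. It has kernel
$\psi_\varphi(\Ker p)$ and satisfies $f\psi_\varphi=\psi'p$, and the construction
above recovers $\varphi$ from it.
\end{proof}

\subsubsection{}
Let $\bQ$ be a marked cover. The units $g(c_i)$ on $\cM_Q$ are $H$-invariant, so
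they define a morphism $g\colon H\bs\cM_Q\to\Gm^d$. Let
$z_{\bQ}\in\Cor(B,\Gm^d)$ be the part over $B$ of the cycle
$(m,g)_*[H\bs\cM_Q]$. Composing a finite correspondence with a morphism pushes
its cycle forward. Therefore, on $B$,
\[
m_*\kappa_N=\langle z_{\bN}\rangle,\qquad
T_D\kappa_{N'}=\langle z_{\bN_D}\rangle.
\]
The morphism $m$ is generically \'etale, and the bijection of
Lemma~\ref{lem:fiber} is compatible with $H$. By Lemma~\ref{lem:theta} for
$E\to E_\varphi$, the value of $g(c_i)$ at $(E_\varphi,\psi_\varphi)$ is
$\prod_{\varphi(x)=c_i}\theta_E(x)$. Hence
\[
z_{\bQ}=\sum_{\varphi\in H\bs S_Q}
\Bigl[\prod_{\varphi(x)=c_1}\theta_E(x),\ \dots,\
\prod_{\varphi(x)=c_d}\theta_E(x)\Bigr].
\]
Lemma~\ref{lem:symbols}, with $S=H\bs S_Q$ and $W_{i,\varphi}=\varphi^{-1}(c_i)$,
now gives $\langle z_{\bQ}\rangle=\int\nu_{\bQ}$. Applying $\int$ to the identity
of Proposition~\ref{prop:count} yields \eqref{eq:norm}. This proves
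Theorem~\ref{thm:Drinfeld}, and with it Theorem~\ref{thm:intro}. \qed

\subsection{Remark: the generators $b_i$}
We have taken each $b_i$ to generate $N_i$. This is assumed in the abstract
theorem of \cite{KY}. The arithmetic theorem deduced from it there mentions
only that $b_i\ne0$, but the assumption cannot be dropped.

For example, take $A=\F_q[t]$, $d=1$, $U=\Spec A[1/t]$, $N'=A/t$ and
$(a_0,a_1)=(1,t)$. Then $\cM_{N'}=U$ and $\kappa_{N'}=-t$. For $\wp\ne(t)$ the
operator $T_{A/\wp}$ is the identity, so the right side of
Theorem~\ref{thm:intro}(2) is trivial. For $N=N'\oplus A/\wp$ and the
non-generator $b_1=(1,0)$, the left side is the unit $(-t)^{q_\wp-1}$, which has
infinite order.

\end{document}
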